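# How Well Can Flows Be Split?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum flow decomposition (MFD) asks for the fewest weighted source-to-sink paths that add up to a given flow $X$ on a DAG with $m$ edges. Cáceres et al. showed that the greedy-weight heuristic can be a factor $\Omega(m/\log m)$ from optimal, and that it has a logarithmic ratio on width-stable graphs. We determine its worst-case ratio to be $\Theta(m)$: on sparse instances whose optimum is at most $100$, it uses $\Omega(m)$ paths under every tie-breaking rule. We then give algorithms for arbitrary DAGs with ratios $O(\sqrt{m\log(2\|X\|)})$ and $O(m^{5/6}\log^{1/3}m)$, where $\|X\|$ is the largest flow value. Finally, we show that a polynomial loss is unavoidable. For some $c>0$, approximating MFD within $m^c$ is NP-hard, even when $\|X\|\le m$.

## 1 Introduction

Every flow on a DAG with $m$ edges is a weighted sum of at most $m$ source-to-sink paths. Finding a smallest such sum is the *minimum flow decomposition* problem, which arises in sequence assembly and routing. We write $\mathrm{MFD}_{\mathbb N}$ for the usual version, with non-negative integer weights, and $\mathrm{MFD}_{\mathbb Z}$ for the version that also allows negative ones. The former is strongly NP-hard [14], APX-hard [7], and fixed-parameter tractable in the optimum [9].

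Cáceres et al. [3] studied approximation through the *width*, the number of paths needed to cover all edges. They gave a $(\lceil\log\|X\|\rceil+1)$-approximation for $\mathrm{MFD}_{\mathbb Z}$. For $\mathrm{MFD}_{\mathbb N}$ they obtained a logarithmic ratio on *width-stable* graphs, whose width cannot grow when flow is removed. Grigorjew et al. [6], building on [11], improved that ratio to $\lfloor\log\|X\|\rfloor+1$. On general DAGs, their bound is multiplied by the parallel-width divided by the optimum, a quotient that can be arbitrarily large. To our knowledge, no polynomial improvement on the trivial ratio $m$ was known for general DAGs, and no hardness beyond a constant factor.

We begin with *greedy-weight* [14], which repeatedly removes a path carrying the most flow. Hartman et al. [7] proved that its ratio is $\Omega(\sqrt m)$, and Cáceres et al. [3, Theorem 1] raised this to $\Omega(m/\log m)$. We obtain the optimal bound.

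**Theorem 1.** *The worst-case approximation ratio of greedy-weight on $\mathrm{MFD}_{\mathbb N}$ is $\Theta(m)$. The lower bound holds under every tie-breaking rule, on sparse instances whose optimum is at most $100$.*

The recursive instances of [3] need new paths at every level. Ours are periodic, so a fixed number of paths suffices. Each greedy step changes the remaining flow in a way that forces a later step to make the same detour slightly further along the graph.

Next, we show that other algorithms do polynomially better than greedy-weight, without any assumption on the graph.

**Theorem 2.** *Given an $\mathrm{MFD}_{\mathbb N}$ instance with optimum $k$, one can find in polynomial time a decomposition with $O(k^2\log(2\|X\|))$ paths, and one with $O(k^6\log^2(2k))$ paths. Consequently, $\mathrm{MFD}_{\mathbb N}$ can be approximated within*
$$O\big(\min\{\sqrt{m\log(2\|X\|)},\; m^{5/6}\log^{1/3}m\}\big).$$

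The first bound rounds a linear program one power of two at a time, as is familiar from unsplittable flow [13]. To keep the decomposition exact, we repay each rounding error a logarithmic number of rounds later. The second bound adapts the method of Frank and Tardos [5], which also improves the guarantee of [3] for $\mathrm{MFD}_{\mathbb Z}$ when flow values are large (Corollary 10).

Finally, we show that the logarithmic guarantees of [3, 6] cannot be extended to $\mathrm{MFD}_{\mathbb N}$ on all DAGs.

**Theorem 3.** *There is a constant $c>0$ such that approximating $\mathrm{MFD}_{\mathbb N}$ within $m^c$ is NP-hard, even when $\|X\|\le m$.*

Thus, unless P = NP, the best achievable ratio lies between $m^c$ and $m^{5/6+o(1)}$. We do not determine the exponent.

The reduction has two parts. The first is a variant of the Baby PCP theorem of Barto and Kozik [2], with distributions of polynomial support in place of lists of constant size. It encodes assignments by polynomial evaluations. We take this idea from the 2026 hardness proofs for lattice problems, namely OpenAI's for the closest vector problem and that of Hair and Sahai [8]. Our decoding argument is different and self-contained. The second part uses path weights to imitate commodities, with gadgets in the spirit of Even, Itai and Shamir [4].

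## 2 Preliminaries

Graphs are DAGs with one source $s$ and one sink $t$. Parallel edges are allowed, since subdividing all edges removes them. A *flow* is a real function on the edges that is conserved at all other vertices. We write $|X|$ for its net value out of $s$, and $\|X\|=\max_e|X(e)|$. An $s$-$t$ path is identified with its $0/1$ flow. A *decomposition* of $X$ is an expression $X=\sum_i w_iP_i$ with $s$-$t$ paths $P_i$. Input flows are integral and non-zero, and logarithms are binary.

We use two standard facts [1]. Both are algorithmic in polynomial time for rational data. Let $A\ge0$ be a flow and let $\delta>0$.

* **Decomposition.** $A$ has a non-negative decomposition with at most $m$ paths. If all values of $A$ are multiples of $\delta$, then so are the weights, and there are at most $|A|/\delta$ paths.
* **Rounding.** There is a flow $Z$ for which $|Z|$ and each $Z(e)$ are obtained by rounding $|A|$ and $A(e)$ up or down to multiples of $\delta$. Values that are already multiples of $\delta$ are unchanged.

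A step of greedy-weight chooses an $s$-$t$ path whose smallest remaining value is largest, and subtracts that value along the path. Each step empties an edge, so there are at most $m$ steps.

## 3 A constant optimum does not help greedy

We first construct a real-valued instance and make it integral at the end.

### 3.1 A periodic construction

By continuity, there is an $x\in(0.68,0.69)$ with $(x+x^3)(1-x^{20})=1$. For $j\in\mathbb Z$ put
$$w_j=x^j,\qquad y_j=w_j+w_{j+20}+w_{j+40}+\cdots.$$
The choice of $x$ gives
$$\Delta_j:=y_j-w_{j+1}-w_{j+3}=0\quad\text{for all } j. \tag{1}$$

Take vertices $a_i,b_i,c_i$ for $i\in\mathbb Z$, ordered by $a_i<b_i<c_i<a_{i+1}$. For each $j\ge0$, define a two-way infinite path $Q_j$ by concatenating the following pieces, one for each pair of integers $(i,r)$ that fits $j$:

| $j$ | $r$ | piece of $Q_j$ |
|---|---|---|
| $2i+20r$ | $r<0$ | $a_i\,c_i\,b_{i+1}\,a_{i+2}\,a_{i+10}$ |
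| $2i+20r$ | $r\ge0$ | $a_i\,b_i\,a_{i+1}\,c_{i+1}\,a_{i+2}\,a_{i+10}$ |
| $2i+1+20r$ | $r\ne0$ | $a_{i-1}\,b_{i-1}\,a_i\,b_i\,c_i\,a_{i+1}\,c_{i+1}\,a_{i+2}\,a_{i+9}$ |
| $2i+1+20r$ | $r=0$ | $a_{i-1}\,c_{i-1}\,b_i\,c_i\,b_{i+1}\,a_{i+2}\,a_{i+9}$ |

Let $\Pi_j$ be the path obtained by always using the shape prescribed for $r<0$. It depends only on $j$ modulo $20$.

The *index* of an edge is the subscript of its tail. For an edge of index $i$, write $j-2i=20r+d$ with $-4\le d\le15$. Reading off the pieces, the edge lies on $Q_j$ exactly when $d$ belongs to the corresponding entry below.

| edge | $r<0$ | $r=0$ | $r>0$ |
|---|---|---|---|
| $a_ib_i$ | $1,3$ | $0$ | $0,1,3$ |
| $a_ic_i$ | $-1,0$ | $-2,3$ | $-2,-1$ |
| $b_ic_i$ | $1$ | $1$ | $1$ |
| $b_ia_{i+1}$ | $-2,3$ | $-1,0$ | $0,3$ |
| $c_ia_{i+1}$ | $-1,1$ | $-2$ | $-2,-1,1$ |
| $c_ib_{i+1}$ | $0$ | $1,3$ | none |
| $a_ia_{i+7}$ | $-3$ | $-3$ | $-3$ |
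| $a_ia_{i+8}$ | $-4$ | $-4$ | $-4$ |

For $\Pi_j$, the column $r<0$ applies for every $r$.

Fix $N\ge20$. Merge all vertices up to $a_0$ into $s$, merge all vertices from $a_N$ onwards into $t$, and delete loops. Edges keep their indices. The resulting DAG $G_N$ has $8N+14$ edges, and all $Q_j$ and $\Pi_j$ become $s$-$t$ paths. Define the flows
$$F_j=\sum_{l\ge j}w_lQ_l .$$

**Lemma 4.** *Each of $F_0$ and $F_1$ has a non-negative real decomposition with at most $50$ paths.*

*Proof.* Let $h\in\{0,1\}$ and let $e$ have index $i\ge2$. We use the table to evaluate $\sum_{j\ge h}w_j(Q_j(e)-\Pi_j(e))$. For $e=a_ib_i$, the column $r=0$ contributes $w_{2i}-w_{2i+1}-w_{2i+3}$ and the column $r>0$ contributes $y_{2i+20}$, for a total of $\Delta_{2i}$. The same calculation for all eight rows gives, in order,
$$\Delta_{2i},\quad \Delta_{2i-2}-\Delta_{2i},\quad 0,\quad \Delta_{2i}-\Delta_{2i-2},\quad \Delta_{2i-2},\quad -\Delta_{2i},\quad 0,\quad 0 .$$
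All of these vanish by (1). Hence $F_h$ agrees with $\sum_{j=h}^{h+19}y_j\Pi_j$ on all edges of index at least $2$.

Replace these edges by $20$ edges, one for each of the paths $\Pi_h,\dots,\Pi_{h+19}$. The edge for $\Pi_j$ leads from the first vertex of $\Pi_j$ with subscript at least $2$ to $t$, and has flow $y_j$. Together with the $30$ edges of index at most $1$, this gives a flow on a DAG with $50$ edges. Decompose it, and expand each new edge into the corresponding suffix of $\Pi_j$. ∎

### 3.2 Every greedy step is forced

Call an edge *open at step $j$* if $F_j(e)\ge w_j$. All edges of $Q_j$ are open. An open edge outside $Q_j$ is called *spare*.

**Lemma 5.** *For $0\le j\le N+1$, the only $s$-$t$ path whose edges are all open at step $j$ is $Q_j$. If $j$ is odd, some edge $e$ of $Q_j$ has $F_j(e)=w_j$.*

*Proof.* For odd $j=2i+3$, the edge $c_ib_{i+1}$ lies on $Q_j$ and on no later path. This proves the second claim.

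For the first, suppose $e\notin Q_j$ is next used by $Q_{j+g}$. The uses of $e$ form blocks, one for each $r$, and different blocks are at least $15$ steps apart. The part of the block starting at $j+g$, translated to start at $0$, is one of
$$\{0\},\ \{0,3\},\ \{0,5\},\ \{0,1\},\ \{0,2\},\ \{0,1,3\}.$$
Later blocks contribute at most $w_{j+g}\,x^{15}/(1-x)<0.013\,w_{j+g}$ to $F_j(e)$. If $g\ge2$, then
$$F_j(e)/w_j<x^2(1+x+x^3+0.013)<1.$$
If $g=1$ and the set is one of the first three, then
$$F_j(e)/w_j<x(1+x^3+0.013)<1.$$
So a spare edge must be used at step $j+1$, and also at step $j+2$ or $j+3$. The table leaves five possibilities.

1. *The edge $a_ib_i$, with $r<0,\ d=0$ or with $r>0,\ d=-1$.* Neither edge leaving $b_i$ is open, so $b_i$ is a dead end.
2. *The edges $a_ic_i$ and $c_ia_{i+1}$, with $r>0,\ d=-3$.* The edge $c_ib_{i+1}$ is empty, so both lead only to $a_{i+1}$. This vertex is not $t$, as $j\le N+1$. Its outgoing edges have $d=15$, so none of them is open.
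3. *The edges $a_ic_i$ and $c_ia_{i+1}$, with $r<0,\ d=-2$.* Here $Q_j$ runs through $a_{i-1}c_{i-1}b_ia_{i+1}$ and misses both tails.
4. *The edge $b_ia_{i+1}$, with $r=0,\ d=-2$.* Here $Q_j$ runs through $a_{i-1}b_{i-1}a_ic_ia_{i+1}$ and misses $b_i$.
5. *The edge $c_ib_{i+1}$, with $r=0,\ d=0$.* Here $Q_j$ runs through $a_ib_ia_{i+1}$ and misses $c_i$.

In cases 3–5, the condition $j\ge0$ ensures that the tail has not been merged into $s$. Any other open $s$-$t$ path would have to leave $Q_j$ through a spare edge. In cases 1–2 it could not then reach $t$, and in cases 3–5 the edge does not start on $Q_j$. ∎

*Proof of Theorem 1.* Join two copies of $G_N$ in series, so that $m=16N+28$. Put the flow $F_0$ on the first copy and $F_1/x$ on the second. Both have value $1/(1-x)$, so together they form a flow $X$.

Take the decompositions of Lemma 4. Repeatedly concatenate a path from each, giving it the smaller of the two remaining weights. This decomposes $X$ into at most $100$ paths.

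Let $\widehat Q_j$ follow $Q_j$ in the first copy and $Q_{j+1}$ in the second, so that $X=\sum_{j\ge0}w_j\widehat Q_j$. Suppose greedy-weight has removed $w_l\widehat Q_l$ for all $l<j$, where $j\le N$. The remaining flows in the two copies are $F_j$ and $F_{j+1}/x$. By Lemma 5, $\widehat Q_j$ is the only path carrying at least $w_j$. It carries exactly $w_j$, because one of $j$ and $j+1$ is odd. By induction, the first $N+1$ steps are forced.

To make the instance integral, keep all paths fixed. Treat $w_0,\dots,w_N$ and the weights of the small decomposition as unknowns, the latter defining $X$. Require that the former are positive and the latter non-negative. For each $j\le N$, impose these conditions on the flow remaining before step $j$:

* it is at least $w_j$ on $\widehat Q_j$, with equality on the same edge as before;
* it is less than $w_j$ on every edge where it was less before.

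This is a finite homogeneous system of linear equations and weak or strict inequalities, with integer coefficients. It has a real solution, hence a rational one, hence an integral one. On the resulting instance the optimum is at most $100$, while greedy-weight takes more than $N$ steps. The upper bound holds because it takes at most $m$ steps. ∎

## 4 Scaling helps solve $\mathrm{MFD}_{\mathbb N}$ on all DAGs

### 4.1 Rounding with delayed repayment

**Lemma 6.** *Let $X$ be a non-zero integer flow that has a decomposition into $k$ paths with non-negative real weights. Without knowing $k$, one can find in polynomial time a decomposition with non-negative integer weights and at most $21k^2(\lfloor\log\|X\|\rfloor+1)$ paths.*

*Proof.* Let $L=\lfloor\log\|X\|\rfloor$. Solve the following linear program over flows $X_0,\dots,X_L\ge0$:
$$\Phi=\min\sum_i 2^{-i}|X_i|\quad\text{subject to}\quad\sum_iX_i=X,\qquad X_i(e)=0\text{ whenever }X(e)<2^i .$$
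Assigning each path of weight $w>0$ to level $\max\{0,\lfloor\log w\rfloor\}$ shows that $\Phi\le2k$. Let $d$ be the least positive integer with $2^d\ge\Phi$, so that $2^d\le4k$.

We spread each level over all smaller scales by setting
$$T_j=\sum_{i=\max\{j,0\}}^{L}2^{j-i-1}X_i\qquad(j\in\mathbb Z).$$
Then $\sum_jT_j=X$ and $|T_j|\le2^{j-1}\Phi$, and $T_j$ vanishes on edges with $X(e)<2^j$. Moreover, for $j\ge0$,
$$X(e)\ge2^{j+d}\quad\Longrightarrow\quad T_j(e)\ge2^{j-2}. \tag{2}$$
Indeed, the levels $i<j$ have total value at most $2^{j-1}\Phi\le X(e)/2$. So the levels $i\ge j$ carry at least $X(e)/2$ on $e$. Each level present on $e$ has $2^i\le X(e)$, and hence has coefficient at least $2^{j-1}/X(e)$ in $T_j$.

Put $\delta_j=2^{j-d-2}$, and let $R_j=0$ for $j$ outside $[d+2,L]$. For $j=L,L-1,\dots,d+2$, round the flow
$$A_j=T_j+R_{j+d}$$
to a flow $Z_j$ whose values are multiples of $\delta_j$, and set $R_j=A_j-Z_j$.

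We claim that $A_j\ge0$, and that $R_j$ is supported on edges with $X(e)\ge2^j$. By induction, $R_{j+d}$ is supported on edges with $X(e)\ge2^{j+d}$. Its entries have absolute value less than $\delta_{j+d}=2^{j-2}$, so (2) gives $A_j\ge0$. Also, $A_j$ vanishes where $X(e)<2^j$, and rounding preserves zeros. This proves the claim.

The value of $R_{j+d}$ is less than $2^{j-2}$ as well. Thus $Z_j$ decomposes into at most
$$|Z_j|/\delta_j\le2^{d+1}\Phi+2^d+1\le21k^2$$
paths with integer weights.

After the last round, the remaining integer flow is
$$X-\sum_{j=d+2}^{L}Z_j=\sum_{j\le d+1}(T_j+R_{j+d}).$$
Each summand is non-negative by the argument above. The total value is at most $2^{d+1}\Phi+2^d\le21k^2$, so that many paths finish the decomposition. There were at most $L$ rounds. ∎

### 4.2 Removing the dependence on the flow values

We use simultaneous Diophantine approximation [10, Proposition 1.39]. Given rationals $\xi_1,\dots,\xi_b$ and $0<\eta<1$, one can find in polynomial time an integer $q$ with $1\le q\le2^{b(b+1)/4}\eta^{-b}$ such that every $q\xi_i$ is within $\eta$ of an integer. Applying this to all $m$ edges, as in [5], would make $\log q$ depend on $m$. We show that a few edges suffice.

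Let $P_1,\dots,P_k$ be paths, unknown to the algorithm, and let $S$ be their real span. Put $h=(k+1)!$ and $\varepsilon=1/(h+1)$. Call an integer vector $z$ indexed by the edges *small* if $\sum_e|z(e)|\le h$.

The space $S$ is defined by equations $z\cdot Y=0$ with $z$ small. To see this, choose a basis among the paths, and equally many edges on which this basis has a non-zero determinant $D$. Then $|D|\le k!$. By Cramer's rule, $|D|$ times each coordinate of $Y\in S$ is an integer linear form in $Y$ with $\ell_1$-norm at most $k!$. Membership in $S$ says that, for every edge $e$, $|D|\,Y(e)$ is the sum of the forms belonging to the basis paths through $e$.

If the paths are independent, the same forms show that their non-negative cone is defined by inequalities $z\cdot Y\ge0$ with $z$ small.

**Lemma 7.** *Given $k\le m$ and a non-zero rational $Y\in S$, one can find in polynomial time a positive integer $q$ with $\log q=O(k^2\log^2(2k))$, and an integer vector $U$ with $\big\|\,qY/\|Y\|-U\,\big\|\le\varepsilon$.*

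*Proof.* Let $\xi=Y/\|Y\|$, and let $b=O(k\log(2k))$ be the least positive integer with $2^b>(b+1)^k$. Start with $q=1$ and an empty list of edges. While some $q\xi(e)$ is further than $\varepsilon$ from an integer, append $e$ to the list. Then recompute $q$ for the listed edges, with accuracy $\eta=\varepsilon/b$.

Suppose the list reaches length $b$. Each edge has an incidence vector in $\{0,1\}^k$ with respect to the paths. By pigeonhole, two different subsets of the list have the same sum of incidence vectors. So the vector of some listed edge $e$ is a signed sum of vectors of distinct earlier edges, and $\xi(e)$ is the same signed sum of their $\xi$-values. But then $q\xi(e)$ was within $b\eta=\varepsilon$ of an integer when $e$ was appended, a contradiction.

The loop therefore stops with fewer than $b$ edges, which gives the bound on $q$. Obtain $U$ by rounding $q\xi$ to the nearest integer vector. ∎

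**Lemma 8.** *Given $k\le m$ and an integer flow $X\in S$, one can compute in polynomial time a representation $X=\sum_{l=1}^p\lambda_lU_l$ with $p\le k$ and rational $\lambda_l>0$. The $U_l$ are integer flows in $S$ that vanish wherever $X$ does, and $\log\|U_l\|=O(k^2\log^2(2k))$. The tails $X^{(l)}=\sum_{i\ge l}\lambda_iU_i$ satisfy*
$$\|X^{(l)}\|=\lambda_l\|U_l\|,\qquad\|X^{(l+1)}\|\le\varepsilon\lambda_l .$$

*Proof.* Start from $X^{(1)}=X$. While $X^{(l)}\neq0$, apply Lemma 7 to it to obtain $q_l$ and $U_l$. Set $\lambda_l=\|X^{(l)}\|/q_l$ and $X^{(l+1)}=X^{(l)}-\lambda_lU_l$. Then $\|U_l\|=q_l$, and both displayed relations hold.

If a small $z$ vanishes on $S$, then $z\cdot U_l$ is an integer of absolute value at most $h\varepsilon<1$. Hence $U_l\in S$, and so $X^{(l+1)}\in S$.

Finally, $X^{(l+1)}$ vanishes wherever $X^{(l)}$ does, and also on an edge where $|X^{(l)}(e)|$ is largest. So the subspace of $S$ supported within the support of $X^{(l)}$ loses a dimension in each step, giving $p\le k$. Each step increases bit lengths by a polynomial amount. ∎

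**Lemma 9.** *Suppose the paths are independent and $X$ is an integer flow in their cone. Given $k$, one can write $X=\sum_{l=1}^p\mu_lY_l$ in polynomial time, where $p\le k$, $\mu_l\ge0$, and the $Y_l$ are integer flows in the same cone with $\|Y_l\|\le2^{O(k^3\log^2(2k))}$.*

*Proof.* Apply Lemma 8, and put
$$M_l=(h+1)\|U_l\|,\qquad Y_1=U_1,\qquad Y_l=M_lY_{l-1}+U_l .$$
Let $\mu_p=\lambda_p$, and let $\mu_l=\lambda_l-M_{l+1}\lambda_{l+1}$ for $l<p$. The relations in Lemma 8 give $\mu_l\ge0$, and telescoping gives $X=\sum_l\mu_lY_l$. The bound on $\|Y_l\|$ follows from the recurrence.

It remains to show that every small $z$ with $z\cdot X\ge0$ has $z\cdot Y_l\ge0$ for all $l$. This is clear if all $z\cdot U_l$ vanish. Otherwise, let $i$ be the first index with $z\cdot U_i\ne0$. Since $|z\cdot X^{(i+1)}|\le h\varepsilon\lambda_i<\lambda_i$, we must have $z\cdot U_i\ge1$. Thus $z\cdot Y_l=0$ for $l<i$, and $z\cdot Y_i\ge1$. For $l>i$, induction gives $z\cdot Y_l\ge M_l-h\|U_l\|\ge1$. ∎

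*Proof of Theorem 2.* The first bound is Lemma 6.

For the second, Carathéodory's theorem places $X$ in the cone of at most $k$ independent paths. Try all values from $1$ to $m$ for their number, abandoning runs that violate the stated bounds or give invalid output. For the correct value, apply Lemma 9, and then apply Lemma 6 to each non-zero $Y_l$. This decomposes $X$ into $K=O(k^6\log^2(2k))$ paths with non-negative rational weights. Round the weights down. What remains is a non-negative integer flow of value less than $K$, which needs fewer than $K$ further paths.

Return the smallest of these decompositions and a standard one with at most $m$ paths. The ratio is
$$O\big(\min\{k\log(2\|X\|),\ k^5\log^2(2k),\ m/k\}\big),$$
and taking weighted geometric means gives the stated bounds. ∎

**Corollary 10.** *$\mathrm{MFD}_{\mathbb Z}$ with optimum $k$ can be approximated within $O(\min\{k^3\log^2(2k),\ m^{3/4}\log^{1/2}m\})$.*

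*Proof.* Cáceres et al. [3, Section 4] decompose any non-zero integer flow $Y$, in polynomial time and with weights in $\mathbb Z$, into at most $(\lceil\log\|Y\|\rceil+1)\omega$ paths. Here $\omega$ is the number of paths needed to cover the support of $Y$.

Trying all values of $k$, apply Lemma 8 and write $X=U_0+\sum_l\lfloor\lambda_l\rfloor U_l$. Then $U_0$ is an integer flow with $\|U_0\|\le\sum_{l\ge1}\|U_l\|$. Each of $U_0,\dots,U_p$ is supported within the support of $X$, so it has $\omega\le k$. Decomposing them gives $O(k^4\log^2(2k))$ paths in total.

One can also always use at most $m$ paths. Choose one outgoing *tree edge* at each vertex other than $t$. Process the other edges in reverse topological order of their tails, cancelling each with a path that uses only tree edges after it. The remainder is a multiple of a single path. Taking the better of the two decompositions proves the claim. ∎

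## 5 Three weights hinder every algorithm

### 5.1 A gap between labellings and sparse mixtures

A *label system* consists of disjoint finite sets $\Sigma_1,\dots,\Sigma_p$ of labels, together with a family of subsets of their union, called *tests*. A *solution* picks one label from each $\Sigma_j$ so that every test contains at most one picked label. An *$(n,\delta)$-mixture* is a probability distribution on each $\Sigma_j$, supported on at most $n$ labels, such that every test has total mass at most $1+\delta$.

**Lemma 11.** *Given a 3-CNF formula with $n$ variables, where $n$ is a power of two, one can construct in polynomial time a label system with the following properties. If the formula is satisfiable, the system has a solution. Otherwise it has no $(n,\delta)$-mixture, where $\delta=1/(13n^6)$.*

*Proof.* We may assume that the clauses are distinct and have three distinct variables each, so there are at most $2n^3$ of them. Choose a prime $q$ with $n^3<q\le2n^3$.

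*Construction.* A *probe* is a pair $(I,\rho)$, where $I$ is a dyadic interval of variable positions and $\rho\in\mathbb F_q$. Its value on a $0/1$ assignment $z$ to the variables in $I$ is $\sum_{j\in I}z_j\rho^{\,j-\min I}$. For $I=\{j\}$, we identify all these probes with the variable $z_j$. If $I$ has left and right halves $I'$ and $I''$, the values satisfy
$$(I,\rho)=(I',\rho)+\rho^{|I'|}(I'',\rho). \tag{3}$$

A *window* is a non-empty set $W$ of at most eight probes. Its label set $\Sigma_W$ consists of the maps $W\to\mathbb F_q$ that give variables values in $\{0,1\}$, and satisfy every equation (3) and every clause lying entirely in $W$. For all windows $W'\subsetneq W$ and each $\tau\in\Sigma_{W'}$, we include the test
$$\{\sigma\in\Sigma_W:\sigma|_{W'}=\tau\}\ \cup\ (\Sigma_{W'}\setminus\{\tau\}).$$
The system has polynomial size. Evaluating all probes on a satisfying assignment gives a solution.

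*Consistency.* Now let $(\mu_W)$ be an $(n,\delta)$-mixture. The test above says that $\Pr_{\mu_W}[\sigma|_{W'}=\tau]\le\mu_{W'}(\tau)+\delta$. The left side is non-zero for at most $n$ labels $\tau$. Hence an event that depends only on the probes in $W'$ has the same probability under $\mu_W$ and $\mu_{W'}$, up to an error of $\epsilon=n\delta$.

*Decoding.* We prove the following by induction on $\ell$. For every dyadic interval $I$ of length $2^\ell$, there are a probe $\kappa$ on $I$ and a map $D\colon\mathbb F_q\to\{0,1\}^I$ such that every probe $\varphi$ whose interval lies in $I$ satisfies
$$\Pr_{\sigma\sim\mu_{\{\kappa,\varphi\}}}\big[\sigma(\varphi)\ne\varphi(D(\sigma(\kappa)))\big]\le e_\ell:=2(4^\ell-1)\epsilon. \tag{4}$$
For $\ell=0$, let $\kappa$ be the variable and let $D$ be the identity on $\{0,1\}$.

For the inductive step, let $(\kappa',D')$ and $(\kappa'',D'')$ belong to the halves $I'$ and $I''$. Each label $\sigma$ defined on both $\kappa'$ and $\kappa''$ determines the concatenated string
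$$z(\sigma)=D'(\sigma(\kappa'))\,D''(\sigma(\kappa'')).$$
Let $B$ be the set of these strings over the support of $\mu_{\{\kappa',\kappa''\}}$. Then $|B|\le n$. Two distinct strings give the same value to $(I,\rho)$ for fewer than $n$ choices of $\rho$. Since $q>n^3$, some probe $\kappa=(I,\rho)$ is injective on $B$. Let $D$ invert it on $B$, and be arbitrary elsewhere.

Given $\varphi$, form the window consisting of $\kappa',\kappa'',\kappa,(I',\rho),(I'',\rho)$ and $\varphi$. If $\varphi=(I,\rho_1)$, add $(I',\rho_1)$ and $(I'',\rho_1)$. Draw $\sigma$ from the distribution of this window.

Except with probability $\epsilon$, we have $z(\sigma)\in B$. Consider the probes $(I',\rho)$ and $(I'',\rho)$, together with the two halves of $\varphi$ if they were added, and $\varphi$ itself otherwise. By induction and consistency, $\sigma$ disagrees with $z(\sigma)$ on any one of these at most four probes with probability at most $e_{\ell-1}+\epsilon$.

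If none of these failures occurs, then by (3), $\sigma$ agrees with $z(\sigma)$ on $\kappa$ and on $\varphi$. In particular $D(\sigma(\kappa))=z(\sigma)$, so the event in (4) does not occur. Passing to the window $\{\kappa,\varphi\}$ costs another $\epsilon$. The total is $4e_{\ell-1}+6\epsilon=e_\ell$, as required.

*Conclusion.* Take $\kappa$ and $D$ for the interval of all variables, and output $D(\sigma(\kappa))$ for $\sigma\sim\mu_{\{\kappa\}}$. For a given clause, consider the window formed by $\kappa$ and the three variables of the clause. All its labels satisfy the clause. So by (4) and consistency, the output violates the clause with probability at most $3(e_{\log n}+\epsilon)+\epsilon\le6n^2\epsilon$. The sum over all clauses is at most $12n^6\delta<1$, so the formula is satisfiable. ∎

### 5.2 From label systems to flows

Take the system of Lemma 11. Discard tests with fewer than two labels, as they impose no condition. We may assume that some test remains. Set
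$$\theta=\sum_T(|T|-1),\qquad Z=4n/\delta,\qquad M=\theta Z,\qquad H=MZ.$$
The instance has *thick* edges with flow $H$, *medium* edges with flow $M$, and *unit* edges with flow $1$.

**Cells.** A cell has vertices $v_0,\dots,v_p$, an entrance $u$, and a collector $c_T$ for each test $T$. Its edges are all thick:

* There are edges $sv_0$ and $v_pt$.
* Each label $\sigma\in\Sigma_j$ has its own path from $v_{j-1}$ to $v_j$, called its *lane*. The lane contains one *test edge* for each test containing $\sigma$. These test edges share no vertex with each other or with the ends of the lane.
* For each test edge belonging to $T$, there is an edge from $u$ to its tail and an edge from its head to $c_T$.

**Rows.** A row is a sequence of $M$ cells. There are $\theta Z$ parallel medium edges from $s$ to the entrance of its first cell. From each collector $c_T$, there are $(|T|-1)Z$ parallel medium edges to the entrance of the next cell, or to $t$ in the last cell.

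**Balancing.** Every cell now receives and emits $(\theta+1)H$ units. So the total shortage of inflow at its vertices equals the total surplus. Call this number $\Lambda$. It is the same for all cells, and $\Lambda\ge H$ because each collector has surplus $H$.

Take $\Lambda$ rows, and number their $a=\Lambda M$ cells row by row. Add vertices $g_1,\dots,g_{a-1}$, and put $g_0=s$ and $g_a=t$. In cell $i$, make up every shortage with unit edges from $g_{i-1}$, and remove every surplus with unit edges to $g_i$.

The result is a flow $X$ on a DAG of size polynomial in $n$, with $\|X\|=H\le\Lambda\le m$.

**Lemma 12.** *If the label system has a solution, then $X$ decomposes into at most $3a$ paths with non-negative integer weights.*

*Proof.* In each cell, send one path of weight $H$ along the lanes of the solution. This uses $a$ paths.

For each test $T$, at least $|T|-1$ of its test edges in the cell are still unused. Send $H$ units from $u$ to $c_T$ through each of exactly $|T|-1$ of them. Together with all the medium edges, this forms a flow of value $\Lambda\theta H$ whose values are multiples of $M$. It needs at most $\Lambda\theta H/M=a$ paths.

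The remainder is a non-negative integer flow. Its value is $\Lambda\le a$, since only the unit edges out of $s$ are left. ∎

**Lemma 13.** *If $X$ decomposes into at most $na/4$ paths with positive weights, then the label system has an $(n,\delta)$-mixture.*

*Proof.* Call a path *light* if it uses a unit edge, and *heavy* if it uses only thick edges. Light paths have weight at most $1$, and non-heavy paths have weight at most $M$. A heavy path stays in one cell and follows one lane from each $\Sigma_j$. A non-light path stays in one row.

Associate three quantities with each cell:

1. the number of heavy paths through it;
2. the total weight of non-heavy paths on its edge $sv_0$;
3. the total weight of light paths whose first edge is a thick or medium edge into its row.

Their averages over all cells are at most $n/4$, $nM/4$ and $nM/4$, respectively. The last bound holds because there are $a/M$ rows. By Markov's inequality, some cell has these quantities at most $n$, $nM$ and $nM$. Fix such a cell, and say it is the $i$-th in its row.

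Non-light paths enter the first $i$ cells of the row from $s$ with total weight at least $\theta H+iH-nM$. At most $iH$ of this leaves through the edges $v_pt$ of these cells. The rest crosses the medium edges leaving our cell, whose total flow is $\theta H$. Therefore, for every test $T$, non-light paths carry at least $(|T|-1)H-nM$ on the medium edges leaving $c_T$.

These paths are not heavy. Each of them reached $c_T$ from the head of a test edge of $T$, and the only non-unit edge entering that head is the test edge itself. Since the test edges of $T$ have total flow $|T|H$, heavy paths contribute at most $H+nM$ to it.

The heavy paths of our cell number at most $n$, and have total weight at least $H-nM>0$. Choose one of them with probability proportional to its weight, and record its label in each $\Sigma_j$. The resulting distributions have support at most $n$, and every test has mass at most
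$$\frac{H+nM}{H-nM}=\frac{1+\delta/4}{1-\delta/4}\le1+\delta. \qquad ∎$$

*Proof of Theorem 3.* By Lemmas 11–13, a satisfiable formula gives an instance with optimum at most $3a$, and an unsatisfiable one gives an optimum above $na/4$. The gap is $n/12$, and $m\le n^C$ for an absolute constant $C$. For $c=1/(2C)$ and large $n$, an $m^c$-approximation distinguishes the two cases. ∎

## 6 Conclusions

The worst-case ratio of greedy-weight is linear in $m$, while other polynomial-time algorithms achieve a polynomially smaller ratio on every DAG. Unless P = NP, no polynomial-time algorithm achieves a ratio polylogarithmic in $m$ and $\|X\|$. The logarithmic approximations of [3] therefore depend essentially on width-stability or on negative weights.

Sparsity is necessary in Theorem 1. Consider a DAG with $\nu$ vertices, no parallel edges, and positive flow on every edge. At least $m/2$ edges span more than $m/(2\nu)$ positions in a topological order, while each path spans fewer than $\nu$ positions in total. The optimum is thus at least $m^2/(4\nu^2)$, and greedy-weight has ratio at most $4\nu^2/m$. For $m=\Theta(\nu^2)$ this is a constant, which answers the question about dense graphs in [3] negatively.

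Two questions remain open. What is the exact exponent of the approximability of $\mathrm{MFD}_{\mathbb N}$? Our constant $c$ is small and far from the upper bounds of Theorem 2. Also, the instances of Theorem 1 have flow values exponential in $m$, whereas those of [3] have polynomial values. Does the linear lower bound persist for polynomially bounded flows?
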